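# Tunneling in a double-well system with incommensurate polychromatic kicks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a quartic double well driven by two trains of kicks with incommensurate periods. For a Diophantine ratio of the periods, and for most periods below a fixed power of the effective Planck constant, we prove that the doublets below the barrier tunnel coherently for exponentially many tunneling periods. Their quasienergy splittings equal those of the averaged system, with a relative error that vanishes in the semiclassical limit. The mean kick strength need not be small. For the ground doublet this gives an explicit formula which corrects the exponent predicted by the chaotic instanton approach. The proof rests on an exact formula for the matrix elements of $x^2$ in the quartic double well.

## I. Introduction

A periodic force can accelerate tunneling [1] or suppress it [2]. Much less is known for a force with several incommensurate frequencies. Simulations of the double well show both coherent oscillations and their loss [3], and even a two-level model is sensitive to the commensurability of the frequencies [4].

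The closest earlier work is that of Kuvshinov, Kuzmin and Piatrou [5], which extends their Ref. [6]. They averaged the instanton action over a stochastic layer and proposed the formula

$$\Delta\eta=\Delta E_0\,e^{k(\epsilon_1+\epsilon_2)},\qquad k=\frac{1+18\ln2}{24}\,\frac{\sqrt{ma_2}}{a_0}\qquad(\hbar=1)\tag{1}$$

for the ground doublet under two kick trains. The derivation is heuristic, and it requires the trains to have a common period. Averaging is itself delicate here: even for periodic kicks, resonances with highly excited states can dominate the splitting [7].

The rigorous methods known to us do not settle the problem. Floquet–Magnus bounds for unbounded operators [8] concern periodic driving, and their errors are powers of the period, whereas the splitting is exponentially small. General bounds for finitely smooth quasiperiodic driving give polynomial lifetimes [9]. Reducibility theorems for anharmonic oscillators [10] require smooth time dependence and do not determine the splitting.

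In this paper we prove a splitting formula for incommensurate kicks. There are two difficulties. First, the combination frequencies of the trains are dense and their amplitudes decay only as a power, so the drive couples the doublet almost resonantly to states that tunnel exponentially faster. We control this coupling by an exact identity for matrix elements. It sharpens Landau's semiclassical estimate [11], and we have not found it in the literature (see [12] for other exact relations for quartic oscillators). Second, the one-period evolution operator is only Lipschitz in the relative phase of the trains. We treat it by a Moser-type iteration [13] at low regularity.

The model is defined in Sec. II and the result is stated in Sec. III. Section IV treats the matrix elements. The evolution operator is constructed in Sec. V and diagonalized in Sec. VI. The proof is completed in Sec. VII.

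## II. Averaged Hamiltonian of the kicked double well

Consider

$$H=\frac{p^2}{2m}+a_0x^4-a_2x^2+x^2\sum_{i=1,2}\sum_{l}\epsilon_{il}T_i\sum_{n\in\mathbb Z}\delta\big(t-(n+c_{il})T_i\big),\tag{2}$$

with finitely many kicks per period in each train. The strengths may have either sign. Single kicks, multiple kicks and commensurate trains are all covered by one train. Put

$$\epsilon=\sum_{i,l}\epsilon_{il},\qquad \tilde a_2=a_2-\epsilon,$$

and assume $\tilde a_2>0$.

We measure length, energy and time in units of $\sqrt{\tilde a_2/2a_0}$, $\tilde a_2^2/2a_0$ and $\sqrt{m/\tilde a_2}$. Up to a constant, the Schrödinger equation becomes

$$ih\dot\Psi=[H_{av}+\mu(t)x^2]\Psi,\qquad H_{av}=-\frac{h^2}{2}\partial_x^2+V,\qquad V=\frac12(x^2-1)^2,\tag{3}$$

where

$$h=\frac{2a_0\hbar}{\sqrt m\,\tilde a_2^{3/2}},\qquad \mu(t)=\gamma_1(t/T)+\gamma_2(\theta+\alpha t/T).$$

Here $T=T_1$, $\alpha=T_1/T_2$, and $\theta$ is an arbitrary relative phase. The kick patterns

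$$\gamma_i(\sigma)=\tilde a_2^{-1}\sum_l\epsilon_{il}\Big[\sum_n\delta(\sigma-n-c_{il})-1\Big]$$

are 1-periodic with zero mean. Let $U(t)$ be the propagator of (3) from time $0$.

Parity is conserved, so we take norms on the half-line $x>0$. Let $E_l^\pm$ and $\psi_l^\pm$ be the even and odd levels and normalized eigenfunctions of $H_{av}$, chosen positive for large $x$. Put $\Delta_l=E_l^--E_l^+$.

Fix $0<E_\circ<1/2$, an energy below the barrier top. We use these standard facts about the static problem [14]. Uniformly for $E_l^\pm\le E_\circ$, the functions $\psi_l^\pm$ and their derivatives are exponentially small at $x=0$, and $I_l=\int_0^\infty\psi_l^+\psi_l^-dx\to1$ as $h\to0$. Moreover,

$$\Delta_0=8\sqrt{2h/\pi}\;e^{-4/(3h)}\,[1+O(h)].\tag{4}$$

## III. Doublet quasienergy splitting formula

Assume that for some $c_\alpha>0$ and $1\le\tau<3/2$,

$$\operatorname{dist}(n\alpha,\mathbb Z)\ge c_\alpha|n|^{-\tau}\qquad(n\ne0).\tag{5}$$

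This holds for almost every $\alpha$ and, by Roth's theorem, for every algebraic irrational. Fix $L>0$. Constants below depend only on $\gamma_1,\gamma_2,\alpha,E_\circ$ and $L$, and $h$ is sufficiently small.

**Theorem 1.** *There are $c_0,C>0$ with the following property. For $0<T_0\le c_0h^4$ there is a set $\mathcal N\subset[T_0/2,T_0]$ of relative measure at most $CT_0/h$. For every $T\in[T_0/2,T_0]\setminus\mathcal N$ and every doublet below $E_\circ$, there are real numbers $\eta_l^\pm$, independent of $\theta$, such that*

$$\big\|U(t)\psi_l^\pm-e^{-i\eta_l^\pm t/h}\psi_l^\pm\big\|\le CT/h^2\qquad\text{for }|t|\le e^{L/h},\tag{6}$$

$$\eta_l^--\eta_l^+=\Delta_l\,\big[1+O(T^2h^{-13/2})\big].\tag{7}$$

*If $\gamma_2=0$, then $\mathcal N$ is empty.*

The fraction of excluded periods is thus $O(h^3)$, and the errors in (6) and (7) are $O(h^2)$ and $O(h^{3/2})$. A packet $(\psi_l^++\psi_l^-)/2$ started in the right well is found in the left well with probability $\sin^2[(\eta_l^--\eta_l^+)t/2h]+O(h^2)$. For $L>4/3$ this holds over exponentially many tunneling periods.

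For the ground doublet, (4) and (7) give, in the original units,

$$\Delta\eta=4\hbar\sqrt{\frac{\tilde a_2}{m}}\sqrt{\frac{6\tilde S}{\pi}}\;e^{-\tilde S}\,[1+O(1/\tilde S)],\qquad \tilde S=\frac{2\sqrt m\,(a_2-\epsilon)^{3/2}}{3a_0\hbar}.\tag{8}$$

Let $S$ and $\Delta E_0$ be the action and the splitting without kicks. Then

$$\ln\frac{\Delta\eta}{\Delta E_0}=S\Big[1-\Big(1-\frac{\epsilon}{a_2}\Big)^{3/2}\Big]+\frac54\ln\Big(1-\frac\epsilon{a_2}\Big)+O(1/S).\tag{9}$$

The exponent is not linear in $\epsilon$. Its leading slope at $\epsilon=0$ is $\sqrt{ma_2}/(a_0\hbar)$, while (1) gives about $0.56$ of this value. Hence (1) is not the correct semiclassical exponent in the regime of Theorem 1.

## IV. Matrix elements in the averaged system

Until Sec. VII we fix one parity and omit its label. Since $V\ge x^2-3/2$, at most $C(1+E)/h$ levels lie below $E$. Put

$$X^{(n)}_{jk}=\int_0^\infty x^n\psi_j\psi_k\,dx,\qquad \omega=\frac{E_k-E_j}{h},\qquad \Phi=\frac{x^3}{3}-x.$$

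The eigenfunctions are entire. Define $A_k>0$ and $w_k>0$ by

$$\psi_k(x)\sim A_kx^{-1}e^{-\Phi/h}\quad(x\to+\infty),\qquad w_k^2=\int_0^\infty|\psi_k(iy)|^2dy.$$

**Theorem 2.** *For every $h>0$, the $w_k$ are finite and strictly increasing, and the functions $\psi_k(iy)$ are orthogonal in $L^2(0,\infty)$. For $j\ne k$,*

$$X^{(2)}_{jk}=\frac{2\pi}{h}A_jA_k\frac{E_k-E_j}{w_k^2-w_j^2},\qquad X^{(4)}_{jk}=\frac{\omega^2+8}{6}X^{(2)}_{jk}.\tag{10}$$

*Proof.* By Sibuya's theorem [15], the equation at energy $E_k$ has a solution $\chi_k$ such that, uniformly in closed subsectors,

$$\psi_k=A_kx^{-1}e^{-\Phi/h}\Big[1-\frac{E_k}{hx}+O(x^{-2})\Big],\qquad |\arg x|<\frac\pi2,$$

$$\chi_k=x^{-1}e^{\Phi/h}\Big[1+\frac{E_k}{hx}+O(x^{-2})\Big],\qquad -\frac\pi6<\arg x<\frac{5\pi}6.$$

On the positive axis $\operatorname{Im}\chi_k$ is a solution of smaller order than $\chi_k$. Hence $\operatorname{Im}\chi_k=-\lambda_k\psi_k/2A_k$ there, for some real $\lambda_k$.

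The solution $\tilde\chi_k(x)=\overline{\chi_k(-\bar x)}$ has the same expansion as $-\psi_k/A_k$, but in the sector $\pi/6<\arg x<7\pi/6$. Expand $\psi_k$ in $\chi_k$ and $\tilde\chi_k$. The behavior on $\arg x=\pi/3$ fixes the coefficient of $\tilde\chi_k$, and parity $\pm$ fixes the other:

$$\psi_k=-A_k(\tilde\chi_k\pm\chi_k).\tag{11}$$

Let $\phi_k(y)$ be $\psi_k(iy)$ in the even case and $\psi_k(iy)/i$ in the odd case. By (11), $\phi_k$ equals $-2A_k\operatorname{Re}\chi_k(iy)$ or $2A_k\operatorname{Im}\chi_k(iy)$, respectively. So $\phi_k$ oscillates at infinity with amplitude $2A_k/y$, and $w_k<\infty$. In both cases

$$\operatorname{Re}[\psi_j(iy)\chi_k(iy)]=-\phi_j\phi_k/2A_k .$$

For $n=0,2$, deform $\int_0^\rho x^n\psi_j\chi_k\,dx$ into the segment $[0,i\rho]$ followed by the arc from $i\rho$ to $\rho$. On the arc,

$$\psi_j\chi_k=A_jx^{-2}[1+\omega/x+O(x^{-2})],$$

apart from the additional term $\mp A_j\chi_j\chi_k$ when $\pi/3\le\arg x\le\pi/2$. In that range $\operatorname{Re}\Phi\le\rho^3\cos(3\arg x)/3$, so this term contributes $O(\rho^{-2})$. The arc therefore gives $o(1)$ for $n=0$ and $A_j(\rho-i\rho-i\pi\omega/2)+o(1)$ for $n=2$.

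Take imaginary parts and let $\rho\to\infty$. For $n=0$ we get $\int_0^\infty\phi_j\phi_k\,dy=\lambda_k\delta_{jk}$. This proves orthogonality and $\lambda_k=w_k^2$. For $n=2$ we get

$$w_k^2X^{(2)}_{jk}=\pi A_jA_k\,\omega-\lim_{\rho\to\infty}\Big[\int_0^\rho y^2\phi_j\phi_k\,dy-2A_jA_k\rho\Big].$$

The limit is symmetric in $j,k$, while $\omega$ is antisymmetric. Interchanging the indices and subtracting gives

$$(w_k^2-w_j^2)X^{(2)}_{jk}=2\pi A_jA_k\,\omega .\tag{12}$$

Next, the matrix element of $[H_{av},[H_{av},x^n]]$ gives the standard hypervirial relation. For even $n\ge2$, omitting the indices $jk$, it reads

$$n(n+1)X^{(n+2)}=(\omega^2+2n^2)X^{(n)}+n(n-1)(E_j+E_k-1)X^{(n-2)}+\tfrac{h^2}{4}n(n-1)(n-2)(n-3)X^{(n-4)}.$$

For $j\ne k$ we have $X^{(0)}=0$, and $n=2$ gives the second formula in (10). If $X^{(2)}\le0$, the relation gives $0\ge X^{(2)}\ge X^{(4)}\ge\cdots$ by induction. But $X^{(n)}>0$ for large $n$, since $\psi_j\psi_k>0$ for large $x$. So $X^{(2)}>0$, and (12) shows that $w_k$ increases strictly. ∎

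Now set $E_*=\max\{16,(6L+12)^{4/3}\}$. Let $P$ project onto the $N\le C/h$ levels below $E_*$. For $v=\sum_j v_j\psi_j$ in the range of $P$, Theorem 2 gives

$$\|v\|_w^2:=\sum_jw_j^2|v_j|^2=\int_0^\infty|v(iy)|^2dy.$$

**Lemma 1.**

(a) *If $E_k\le E_\circ$, then $w_k\asymp|\psi_k(0)|+h|\psi_k'(0)|$.*

(b) *If $E_k\ge16$, then $w_k\ge\exp(E_k^{3/4}/5h)$.*

(c) *If $v=Pv$, then $|v(0)|+h|v'(0)|\le Ch^{-1/2}\|v\|_w$.*

(d) *For $n=2,4$, $E_j\le E_*$ and all $k$,*
$$|X^{(n)}_{jk}|\max(1,w_k/w_j)\le Ch^{-3}(1+E_k)^4 .$$

*Proof.* We have $h^2\phi_k''=-q\phi_k$ with $q=(1+y^2)^2-2E_k$. On a half-line where $q\ge c(1+y^2)^2$, the Liouville–Green theorem [16] gives

$$\phi_k=Bq^{-1/4}[\sin\Theta+O(h)],\qquad h\phi_k'=Bq^{1/4}[\cos\Theta+O(h)],\qquad \Theta'=\sqrt q/h,$$

and comparison at infinity gives $|B|\asymp A_k$. For $E_k\le E_\circ$ this applies on $[0,\infty)$ and proves (a). For every $k$ it applies on $[2E_k^{1/4},\infty)$ and gives

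$$A_k\le C(1+E_k)^{1/8}w_k.\tag{13}$$

(b) The function $\mathcal E=h^2\psi_k'^2+2(E_k-V)\psi_k^2$ satisfies $\mathcal E'=-2V'\psi_k^2$. On $[0,\sqrt2]$ we have $\psi_k^2\le\mathcal E$ and $|\mathcal E'|\le\mathcal E$. Also $\int_{\sqrt2}^\infty\psi_k^2\le\mathcal E(\sqrt2)$. Normalization therefore forces $\mathcal E(0)\ge c$. On $0\le y\le E_k^{1/4}/2$ we have $q\le-E_k$, so $|\phi_k|\ge cE_k^{-1/2}\sinh(\sqrt{E_k}\,y/h)$ there. Integrating $\phi_k^2$ over the upper half of this interval gives (b).

(c) Since $h^2\partial_y^2v(iy)=2[(H_{av}-V)v](iy)$, both $v(iy)$ and $h^2\partial_y^2v(iy)$ have $L^2(0,1)$ norm at most $C\|v\|_w$. Apply Sobolev's inequality on $[0,h]$.

(d) If $w_k\le2w_j$, use $|X^{(2)}_{jk}|\le\|x^2\psi_j\|\le C$. Otherwise (10) and (13) give

$$|X^{(2)}_{jk}|\le C|\omega|(1+E_k)^{1/8}\,w_j/w_k .$$

The case $n=4$ follows from (10) and from $X^{(4)}_{jj}=\|x^2\psi_j\|^2$. ∎

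We also need a level spacing bound that holds through the barrier top.

**Lemma 2.** *Distinct levels of the same parity below $E_*$ differ by at least $ch^2$.*

*Proof.* Let $E_j<E_k$. The Wronskian identity gives $h|\psi_j\psi_k'-\psi_j'\psi_k|\le2\omega$ at $x=1$. So some real normalized combination $u$ of $\psi_j,\psi_k$ has $u(1)^2+h^2u'(1)^2\le2\omega$. It satisfies $h^2u''=Qu+f$ with $Q=2(V-E_j)$, $\|f\|\le2h\omega$ and $\|hu'\|\le C$. For any smooth $g$,

$$\Big[g(h^2u'^2-Qu^2)+h^2g'uu'-\tfrac{h^2}2g''u^2\Big]'=2h^2g'u'^2-gQ'u^2-\tfrac{h^2}2g'''u^2+f(2gu'+g'u).$$

Integrate with $g=x$ on $[0,1]$ and with $g=-1/x$ on $[1,\infty)$. Adding the results gives

$$\int_0^2h^2u'^2dx+\int_0^\infty\min(x^2,|x-1|)\,u^2dx\le C(\omega+h^2).$$

The weight is at least $h$ outside two intervals of length at most $2\sqrt h$. Poincaré's inequality near these intervals shows that the left side is at least $ch\|u\|^2=ch$. Hence $\omega\ge ch$. ∎

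For $N\times N$ matrices in the basis $\psi_j$, define

$$\|B\|_*^2=\sum_{j,l}\varpi_{jl}^2|B_{jl}|^2,\qquad \varpi_{jl}=\max(1,w_j/w_l).$$

Since $\varpi_{jl}\le\varpi_{ji}\varpi_{il}$, this norm is submultiplicative. It bounds the operator norms for both $\|\cdot\|$ and $\|\cdot\|_w$. By Lemma 1(d),

$$\|Px^2P\|_*+\|Px^4P\|_*\le Ch^{-4}.\tag{14}$$

## V. One-period evolution operator

We remove the delta functions by a time-dependent scaling of Lewis–Riesenfeld type [17]. Let $r_i$ be the 1-periodic, zero-mean solution of $r_i''=-2\gamma_i$. It is continuous and piecewise quadratic. Put

$$r(t)=T^2\big[r_1(t/T)+\alpha^{-2}r_2(\theta+\alpha t/T)\big].$$

Then $\ddot r=-2\mu$, $r=O(T^2)$ and $\dot r=O(T)$. The unitary substitution

$$\Psi=\mathcal L(t)u=e^{-r/2}e^{i\dot rx^2/2h}\,u(e^{-r}x,t)$$

turns (3) into $ih\dot u=\hat Hu$, with $u$ continuous across the kicks and

$$\hat H=-\frac{h^2}2e^{-2r}\partial_x^2+V(e^rx)+\frac12\dot r^2e^{2r}x^2=H_{av}+\beta_0+\beta_1H_{av}+\beta_2x^2+\beta_3x^4.\tag{15}$$

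All four coefficients $\beta_i(t)$ are $O(T^2)$.

Consider the truncated equation $ih\dot u=P\hat Hu$ on the range of $P$. Let $\Lambda=\operatorname{diag}(E_j)$, and write the propagator over $[0,\sigma T]$, $0\le\sigma\le1$, as $e^{-i\sigma T\Lambda/h}W(\sigma,\theta)$. The evolution over $[nT,(n+1)T]$ is the unitary matrix $M(\theta+n\alpha)$, where

$$M(\theta)=D_0W(1,\theta)=D_0+F_0(\theta),\qquad D_0=e^{-iT\Lambda/h}.$$

Introduce the small parameters

$$\varepsilon=T_0^3h^{-5},\qquad \delta=T_0^2h^{-6}\le c_0^2h^2.$$

**Lemma 3.** *The function $F_0$ is continuous, and $\|W-1\|_*+T\|\partial_TF_0\|_*\le C\varepsilon$. The $n$th Fourier coefficient of $F_0$ has $\|\cdot\|_*$-norm at most $C\varepsilon\langle n\rangle^{-2}$, where $\langle n\rangle=1+|n|$.*

*Proof.* We have $\partial_\sigma W=\mathcal B(\sigma,\theta+\alpha\sigma)W$ with

$$\mathcal B=-\frac{iT}h\,e^{i\sigma T\Lambda/h}P(\hat H-H_{av})P\,e^{-i\sigma T\Lambda/h}.$$

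The function $\mathcal B(\sigma,\vartheta)$ is smooth on each closed cell of a finite rectangular grid. The grid is formed by the kick phases and the lines $\sigma=0,1$, and does not depend on $T$. By (14), (15) and $TE_*/h\le1$, the $\|\cdot\|_*$-norms of $\mathcal B$, of its first two derivatives in $(\sigma,\vartheta)$ and of $T\partial_T\mathcal B$ are $O(\varepsilon)$. This gives the first estimate. Continuity follows because the generator depends continuously on $\theta$ in $L^1(d\sigma)$.

The line $\vartheta=\theta+\alpha\sigma$ meets a grid vertex for only finitely many $\theta$ modulo 1. Between these values the crossing times are affine in $\theta$, and $W(1,\theta)$ is a product of boundedly many smooth propagators. So $F_0$ is piecewise $C^2$ with first two derivatives $O(\varepsilon)$. Two integrations by parts give the Fourier bound. ∎

## VI. Polychromatic perturbation

**Proposition.** *Outside a set of $T\in[T_0/2,T_0]$ of measure at most $CT_0^2/h$, there are a continuous 1-periodic matrix $Z(\theta)$ and a diagonal unitary matrix $D$ such that*

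$$M(\theta)Z(\theta)=Z(\theta+\alpha)D,\qquad \|Z-1\|_*\le C\delta,\qquad\|D-D_0\|_*\le C\varepsilon.$$

*If $\gamma_2=0$, no $T$ is excluded.*

*Proof.* **Norms.** Choose $\tau<\tau_1<\tau_2<s<3/2$. For a matrix function $B(\theta)$ with Fourier coefficients $B_n$, and for $a\in\{0,s\}$, put

$$\|B\|_a^2=\sum_{j,l}\varpi_{jl}^2\sum_n\langle n\rangle^{2a}|B_{n,jl}|^2,\qquad |B|_a^2=\sum_{j,l}\varpi_{jl}^2\Big(\sum_n\langle n\rangle^{a}|B_{n,jl}|\Big)^2.$$

Then $\sup_\theta\|B(\theta)\|_*\le|B|_0$. Young's inequality gives, for either order of the factors,

$$\|YB\|_0\le|Y|_0\|B\|_0,\qquad\|YB\|_s\le2\big(|Y|_s\|B\|_0+|Y|_0\|B\|_s\big).$$

Since $s<3/2$, Lemma 3 gives $\|F_0\|_s\le f_*:=C\varepsilon$. Set $\kappa=c_1T_0h$ with $c_1$ small, so that $f_*/\kappa\le C\delta$.

**One step.** Consider $D+F(\theta)$, where $D=\operatorname{diag}(d_j)$ and $|d_j-d_j^0|\le2f_*$, with $d_j^0=e^{-iTE_j/h}$. Given $K\ge1$, assume

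$$|e^{2\pi in\alpha}d_l-d_j|\ge\kappa K^{-\tau_1}\qquad(j\ne l,\ |n|\le K).\tag{16}$$

For $n=0$ this is automatic, because Lemma 2 gives $|d_j-d_l|\ge cT_0h-4f_*\ge\kappa$.

Let $[F]$ be the diagonal part of the mean of $F$, let $\Pi_K$ retain the modes $|n|\le K$, and write $Y^\alpha(\theta)=Y(\theta+\alpha)$. We solve

$$Y^\alpha D-DY=\Pi_KF-[F]$$

by setting $Y_{n,jl}=F_{n,jl}/(e^{2\pi in\alpha}d_l-d_j)$ for $|n|\le K$, with $Y_{0,jj}=0$.

We bound the divisors in mean square, following Rüssmann [13]. By (5), the points $e^{2\pi in\alpha}d_l$ with $|n|\le K$ lie on a circle and are $cK^{-\tau}$-separated. Together with (16), this shows that for each $j,l$ the inverse squares of the divisors sum to at most $\Gamma^2$, where $\Gamma=CK^{\tau_1}/\kappa$. By the Cauchy–Schwarz inequality, $|Y|_a\le\Gamma\|F\|_a$.

Now $(D+F)(1+Y)=(1+Y^\alpha)(D_++F_+)$, where $D_+=D+[F]$ and

$$F_+=G-Y^\alpha F_+,\qquad G=(1-\Pi_K)F+FY-Y^\alpha[F].$$

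Write $g=\|F\|_0$ and $f=\|F\|_s$, and suppose $\Gamma g\le1/4$. Then

$$\|G\|_0\le\min(g,K^{-s}f)+2\Gamma g^2,\qquad\|G\|_s\le f+5\Gamma gf.$$

The equation for $F_+$ gives $g_+\le2\|G\|_0\le3g$ and $f_+\le2\|G\|_s+4\Gamma fg_+$. Hence

$$g_+\le2K^{-s}f+4\Gamma g^2,\qquad f_+\le8f.\tag{17}$$

**Iteration.** At step $k\ge0$ take $K_k=b^{k+1}$, where $b^{s-\tau_2}\ge8$. As long as (16) holds, induction gives

$$f_k\le8^kf_*,\qquad g_k\le b^{-k\tau_2}f_*.\tag{18}$$

Indeed, (18) implies $\Gamma_kg_k\le C\delta\,b^{-k(\tau_2-\tau_1)}\le b^{-\tau_2}/8$, and then (17) gives (18) at step $k+1$. The diagonal entries move by at most $\sum g_k\le2f_*$.

Also $\sum|Y_k|_0\le C\delta$. So the products $Z_k=(1+Y_0)\cdots(1+Y_{k-1})$ and their inverses stay within $C\delta$ of the identity. If (16) holds at all steps, they converge uniformly and give $Z$ and $D$. Since $M$ is unitary and $Z^{\pm1}$ are bounded, all powers of $D$ are bounded, so $|d_j|=1$. If $\gamma_2=0$, only the mode $n=0$ occurs and no condition is needed.

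**Excluded periods.** Let $T$ and $T'$ both reach step $k$. We omit the index $k$, and primes refer to $T'$. With $\Xi=Z'^{-1}Z$,

$$Z'(\theta+\alpha)^{-1}(M-M')Z(\theta)=\Xi^\alpha(D+F)-(D'+F')\,\Xi .$$

Average the $(j,j)$ entry over $\theta$. We have $\Xi=1+O(\delta)$. In operator norm, $D_0-D_0'=O(|T-T'|/h)$, and Lemma 3 gives $F_0-F_0'=O(\delta|T-T'|/h)$. Therefore

$$d_j-d_j'=d_j^0-d_j^{0\prime}+O\big(\delta|T-T'|/h+\bar g_k\big),\qquad \bar g_k=b^{-k\tau_2}f_*.$$

Since $d_j^0/d_l^0=e^{-iT(E_j-E_l)/h}$ and $|d_j-d_j^0|\le 2f_*\le\delta$, it follows that

$$\Big|\frac{d_j}{d_l}-\frac{d_j'}{d_l'}\Big|\ge\big(c|E_j-E_l|-C\delta\big)\frac{|T-T'|}h-C\bar g_k .$$

For small $c_0$, Lemma 2 absorbs the term $C\delta$. Also $\bar g_k\le C\kappa K_k^{-\tau_1}$. Thus the periods that violate (16) at step $k$ for given $(n,j,l)$ form a set of diameter at most

$$C\kappa K_k^{-\tau_1}\,h/|E_j-E_l| .$$

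A violation requires $n\ne0$ and $\operatorname{dist}(n\alpha,\mathbb Z)\le CT_0|E_j-E_l|/h$. By (5), at most $CK_k^\tau T_0|E_j-E_l|/h$ integers $0<|n|\le K_k$ satisfy this. The total excluded measure is therefore at most

$$CN^2\kappa T_0\sum_kK_k^{\tau-\tau_1}\le CT_0^2/h.\qquad∎$$

## VII. Tunneling dynamics

We now prove Theorem 1. Let $\mathcal N$ be the union of the excluded sets for the two parities.

**Floquet solutions.** For a level $E_l\le E_\circ$, write $d_l=e^{-i\eta_lT/h}$ with $T|\eta_l-E_l|/h\le C\varepsilon$. Let $u(t)$ solve the truncated equation with $u(0)=Z(\theta)\psi_l$, and put $v=e^{i\eta_lt/h}u$. At $t=(n+\sigma)T$,

$$v=e^{-i\sigma T(\Lambda-\eta_l)/h}\,W(\sigma,\theta+n\alpha)\,Z(\theta+n\alpha)\,\psi_l .$$

Lemma 3 and the Proposition give, for all real $t$,

$$\|v-\psi_l\|\le C\delta,\qquad\|v-\psi_l\|_w\le C\delta\,w_l.\tag{19}$$

**Truncation error.** The full equation holds up to a residual:

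$$ih\dot u=\hat Hu-\mathcal R,\qquad \mathcal R=(1-P)(\beta_2x^2+\beta_3x^4)u.$$

By Lemma 1(a), $w_l$ is exponentially small, so $\|u\|_w\le1$. By Lemma 1(d), the $k$th component of $\mathcal R$ is at most $CT^2h^{-7/2}(1+E_k)^4/w_k$. Summing over $E_k>E_*$ with Lemma 1(b) gives

$$\|\mathcal R\|\le CT^2e^{-E_*^{3/4}/6h}\le CT^2e^{-(L+2)/h}.\tag{20}$$

Duhamel's formula then gives

$$\|U(t)\mathcal L(0)u(0)-\mathcal L(t)u(t)\|\le CT^2\qquad\text{for }|t|\le e^{L/h}.$$

Also $\|\mathcal L(t)\psi_l-\psi_l\|\le CT/h$, because $\|x^2\psi_l\|+h\|x\psi_l'\|\le C$. With (19), the total error is $O(T/h+\delta)=O(T/h^2)$. This proves (6).

**Splitting.** We use a time-dependent version of Herring's flux formula [18]. Restore the parity labels, and put

$$\Delta\eta=\eta_l^--\eta_l^+,\qquad J(t)=\int_0^\infty\overline{v^+}\,v^-dx=I_l+O(\delta).$$

Differentiate $\int_0^\infty\overline{u^+}u^-dx$ in time and integrate by parts, using (15) and parity. This gives

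$$\Delta\eta\,J+ih\dot J=\frac{h^2}2e^{-2r}\,\overline{v^+(0,t)}\;\partial_xv^-(0,t)+O(\|\mathcal R^+\|+\|\mathcal R^-\|).\tag{21}$$

The static version is $\Delta_lI_l=\frac{h^2}2\psi_l^+(0)\,\partial_x\psi_l^-(0)$.

By (19) and Lemma 1(a),(c), the two boundary values in (21) equal their static values up to a *relative* error $O(h^{-1/2}\delta)$. So the first term on the right of (21) is $\Delta_lI_l[1+O(h^{-1/2}\delta)]$.

Lemma 1(a), the monotonicity of $w_l$ and (4) give

$$\Delta_l\asymp h\,w_l^+w_l^-\ge c\Delta_0\ge e^{-2/h}.$$

By (20), the residual in (21) is therefore $O(T^2\Delta_l)$. Dividing (21) by $J$, we obtain

$$\Delta\eta+ih\frac{d}{dt}\ln J=\Delta_l\,[1+O(h^{-1/2}\delta)]$$

uniformly in $t$. Since $J$ stays close to 1, $\ln J$ is bounded. Averaging over an infinite time interval removes the derivative and gives (7). ∎

## VIII. Conclusions

Under single, multiple and incommensurate double-train kicks, the doublets below the barrier tunnel at the frequencies of the averaged system, for most periods $T\le c_0h^4$ and for exponentially long times. In this regime the change of the tunneling exponent comes entirely from the change of the averaged barrier. Formula (9) replaces the linear exponent (1).

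The result has limits. It is asymptotic in $h$, and the constants have not been computed. The range $T\le c_0h^4$ is narrower than the range $T\ll1$ proposed heuristically in [5], and we do not claim that the power 4 is optimal. In particular, the theorem does not address the numerical calculations of [5], made at $S\approx10$ and $T\sim1$. Three or more rationally independent periods, and times beyond $e^{L/h}$, are not covered.
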